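# Local coordinates in tangent categories: a completeness theorem and the embedding problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an identity between maps, vector fields, tensor fields, differential forms and connections holds in every tangent category with negatives as soon as it holds in coordinates on $\mathbb R^d$. One extra axiom is needed. It is automatic in the absence of 2-torsion, and we show that it cannot be dropped. We also address Garner's question on embeddings into synthetic differential geometry. A rational tangent category embeds fully if its tangent bundles admit connections, but in general there is not even a faithful embedding.

## 1. Introduction

All tangent categories in this paper have negatives, as in Rosický's definition [R, CC1]. Composition is written from right to left.

### Previous results

An object of a tangent category has no charts, so the identities of differential geometry have been proved one at a time. Examples are the Jacobi identity [CC2], the Bianchi identities for Koszul connections [CC3], and the Cartan calculus [AB, Bl]. Cruttwell and Lanfranchi [CL] introduced Ehresmann connections and proved a Bianchi identity on horizontal vector fields. They point to the lack of charts as an obstacle, and they leave the Frölicher–Nijenhuis bracket aside. Nishimura [N] treated that bracket under the stronger hypothesis of microlinearity.

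Three general results are close to ours.

- Leung's coherence theorem [L] decides equations between the structure maps $p,0,+,\ell,c$. It does not cover other morphisms.
- Plotkin [P] proved completeness for an equational theory of partial derivatives, where coordinates are given from the start.
- Garner [G] embedded every small tangent category in a representable one. He raised the question of embedding into the microlinear objects of a model of synthetic differential geometry (SDG), and called it "probably too much to ask".

### New results

Call a tangent category **alternating** if every $f\colon N\to T^2M$ with $p_{TM}f=Tp_M\,f$ satisfies $c_Mf=f$. Manifolds, affine schemes over any ring, and Cartesian differential categories with negatives are alternating. So is every tangent category whose tangent vectors have no 2-torsion (§2.1).

The *tensor language* is defined in §2.2. It contains the whole tangent structure, including subtraction and the universal property of the vertical lift. It also contains arbitrary morphisms, scalars, differential forms, vector and tensor fields with parameters, Koszul connections on tangent bundles, and Ehresmann connection forms. An equation *holds* in an interpretation if both sides are defined and equal.

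**Theorem A (completeness).** *For an equation in the tensor language, the following are equivalent.*

1. *It holds in every interpretation by rational polynomial maps on spaces $\mathbb R^d$, with Ehresmann connections taken on coordinate projections.*
2. *It holds in every interpretation in smooth manifolds.*
3. *It holds in every interpretation in every alternating tangent category.*

*These conditions are decidable. They also imply the equation in an arbitrary tangent category, provided all function symbols take values in linear sorts and all fields vanish on the zero section.*

Cockett, Cruttwell and Lemay [CCL] noted that they had no example of a vector field that fails to commute with itself. We give one, so "alternating" cannot be removed from (3).

**Theorem B.** *There is a tangent category with a vector field $\mathsf X$ such that $[\mathsf X,\mathsf X]\neq0$.*

Call a tangent category **rational** if multiplication by each positive integer is invertible on every $TM$. A *model of SDG* is a topos with a commutative ring $R$ satisfying the Kock–Lawvere axiom $R^{\operatorname{Spec}B}\cong R\otimes B$ for Weil algebras $B$. An object $M$ is *microlinear* if $M^{\operatorname{Spec}(-)}$ sends to a limit every finite cone that $R^{\operatorname{Spec}(-)}$ sends to a limit (see [MR]). Tangent functors are understood to be strong.

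**Theorem C.** *Let $\mathbb X$ be a small rational tangent category in which each $(p_{TM},Tp_M)\colon T^2M\to T_2M$ has a section. This holds, for example, if every tangent bundle has an Ehresmann connection. Then $\mathbb X$ has a full and faithful tangent functor into the microlinear objects of a model of SDG.*

**Theorem D.** *There is a small Cartesian rational tangent category with no faithful tangent functor into the microlinear objects of any model of SDG.*

So Garner's question has a negative answer even after the evident obstructions, torsion and lack of negatives, are removed.

Theorem A concerns identities, not consequences of arbitrary further hypotheses. The proof of Theorem D shows that some such restriction is necessary. The topos in Theorem C is not claimed to be well adapted.

The main difficulty is that two tangent vectors need not be the sides of any element of $T^2M$. This already happens on singular schemes, so charts cannot be modelled on affine spaces. We model them on subspaces cut out by monomials, and show that these suffice to lift all fields at once.

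## 2. Setting

### 2.1 Tangent sets

Let $W_n=\mathbb N[x_1,\dots,x_n]/(x_ix_j)_{i\le j}$ and $W=W_1$. Let $\mathcal W$ be the category of finite tensor products of the $W_n$ and rig homomorphisms. We call the generators *variables*. The *tangent limits* are the pullbacks defining $T_n$ and the limit expressing universality of the vertical lift.

We use two results of Leung [L, Theorem 14.1 and Proposition 9.1], recalled in [G, §2].

- A tangent structure amounts to an action $A\mapsto T^A$ of $\mathcal W$ that preserves tangent limits, with $T^{W_n}=T_n$.
- Every morphism of $\mathcal W$ is built from $p,0,+,\ell,c$ by composition, tensor products and tangent limits.

A **tangent set** is a functor $G\colon\mathcal W\to\mathrm{Set}$ that preserves tangent limits and for which the fibres of $G(A\otimes W)\to G(A)$ are groups. Tangent sets form a Cartesian tangent category, with $T^AG=G(-\otimes A)$. For an object $N$ of a tangent category $\mathbb X$, put
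$$\underline{\mathbb X}(N,M)(A)=\mathbb X(N,T^AM).$$
Then $\underline{\mathbb X}(N,-)$ is a tangent functor into tangent sets. It preserves products when $\mathbb X$ is Cartesian.

For a finite set $X$ of variables, the elements of $G_X=G(W^{\otimes X})$ are **cubes**. For $|X|=0,1,2$ they are *points*, *vectors* and *squares*. We regard $G_{X'}$ as a subset of $G_X$ when $X'\subset X$, and write $x^X=\prod_{x\in X}x$.

The face $\partial_x\xi$ is obtained by setting $x=0$. Cubes with a given $x$-face form an abelian group under $+_x$, whose zero is that face. Sums in different variables satisfy the interchange law. The lift $x\mapsto xy$ carries $+_x$ to both $+_x$ and $+_y$. If $\partial_x\nu=\partial_y\nu=\partial_x\partial_y\xi$, interchange gives
$$\xi+_x(\partial_x\xi+_y\nu)=\xi+_y(\partial_y\xi+_x\nu).\tag{1}$$
In particular, $+_x$ and $+_y$ agree on such cubes $\nu$.

The next lemma is a cubical form of the strong difference of [KL]; compare [Be].

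**Lemma 1.** *Let $X\ne\emptyset$ be ordered and $\xi\in G_X$. There is a bijection $v\mapsto\xi\dotplus v$ from the vectors at the base point of $\xi$ to the cubes with the same faces as $\xi$. It is natural in $G$, and $\xi\dotplus0=\xi$.*

*Proof.* For $|X|=1$ use addition. Otherwise let $x,y$ be the first two variables. Suppose $\xi'$ has the same $x$- and $y$-faces as $\xi$. Universality of the vertical lift, applied to $\xi'-_x\xi$, gives
$$\xi'=\xi+_x\bigl(\partial_x\xi+_y\zeta|_{x\mapsto xy}\bigr)$$
for a unique $\zeta\in G_{X\setminus y}$ with $\partial_x\zeta=\partial_x\partial_y\xi$. Every such $\zeta$ occurs.

By uniqueness, $\partial_z\xi'=\partial_z\xi$ for another variable $z$ exactly when $\partial_z\zeta=\partial_z\partial_x\partial_y\xi$. So $\xi'$ has all the faces of $\xi$ exactly when $\zeta$ has all the faces of $\partial_x\partial_y\xi\in G_{X\setminus y}$. Apply induction. ∎

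In coordinates, $\xi\dotplus v=\xi+vx^X$. On squares, $\dotplus$ is a group action, and it commutes with the flip $c$ by (1). If a square has equal sides, then $c\xi=\xi\dotplus v$ for some $v$, and flipping again gives $2v=0$. Hence the absence of 2-torsion implies alternation.

A tangent set is *alternating* if a cube is invariant under exchanging $x$ and $y$ whenever its $x$- and $y$-faces agree after renaming.

Let $k$ be a commutative ring. A **$k$-linear** tangent set has a $k$-module structure on the fibres of $TG\to G$, in which each scalar acts by a morphism $TG\to TG$. We require that the resulting operations $\lambda\cdot_x$ and $\mu\cdot_y$ commute, and that the lift $x\mapsto xy$ carries $\lambda\cdot_x$ to both $\lambda\cdot_x$ and $\lambda\cdot_y$. Morphisms must preserve these operations. Everything is automatically $\mathbb Z$-linear, and is $\mathbb Q$-linear in the rational case.

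The category of $k$-linear tangent sets is Cartesian closed, with
$$G^Y(A)=\operatorname{Hom}(Y,T^AG).$$
For $k=\mathbb Z$ this is the exponential of functors, since $\otimes$ is the coproduct of $\mathcal W$. In general, evaluation is $k$-linear because $\xi(x,x)=\xi(x,0)+_x\xi(0,x)$. If $G$ is alternating, so is $G^Y$.

### 2.2 The tensor language

A signature has finitely many sorts and symbols. A *type* is a finite product of expressions $T^AM$ with $M$ a sort. If products or linear sorts occur, $\mathbb X$ is assumed Cartesian. Conditions written with elements are required in all the tangent sets $\underline{\mathbb X}(N,-)$.

An *ordinary sort* is interpreted by any object. A *linear sort* is interpreted by a differential object $V$. Thus $\underline{\mathbb X}(N,V)(A)=V_0\otimes A$, where $V_0=\mathbb X(N,V)$.

Optionally, one linear sort $R$ is a *ring of scalars* (compare [AB]). This means:

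- $R$ is a commutative ring, and $T^AR=R\otimes A$ as rings.
- Linear sorts are $R$-modules. Every tangent bundle is a bundle of $R$-modules, in the evident way for linear sorts.
- Multiplication by elements of $R_0$ makes $\underline{\mathbb X}(N,-)$ a tangent functor into $R_0$-linear tangent sets.
- Multiplying the direction $\epsilon$ by a variable $x$ is the substitution $\epsilon\mapsto x\epsilon$.

There are five kinds of symbol.

1. A **function** is any morphism between types.
2. A **field** is a morphism $\theta\colon P\times T^AM\to TM$ over $M$, with $M$ ordinary and $P$ a type of parameters. We write $\epsilon$ for the variable of its value. It may be declared *linear in a variable $x$* of $A$. This means that substituting $x\mapsto xz$ in the argument, with $z$ new, has the effect $\epsilon\mapsto\epsilon z$ on the value. A function $P\times T^AM\to V$ into a linear sort may likewise be declared linear in $x$, the value then being multiplied by $z$.
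3. A **form** is a function $P\times T^nM\to V$ that is linear and skew-symmetric in the $n$ variables. Its target is a linear sort, required to have no 2-torsion.
4. A **Koszul connection** is a field $\nabla\colon T^2M\to TM$, linear in both variables, with $\nabla\ell=\mathrm{id}$.
5. An **Ehresmann connection** on an ordinary sort $E$ is a linear field $\phi\colon TE\to TE$ such that, for some morphism $q$ out of $E$, we have $Tq\circ\phi=0$, and $\phi w=w$ whenever $Tq(w)=0$. Several such symbols on $E$ refer to the same $q$.

The vertical connection forms of [CL] satisfy (5). The cases $A=\mathbb N$, $W_n$, $W^{\otimes n}$ of (2) include vector fields, tensor fields and vector-valued cubical forms.

*Terms* start from the symbols, the maps $T^AM\to T^BM$ given by $\mathcal W$, negation, product projections, and the structure maps of linear sorts and scalars. They are closed under composition, $T^A$, tupling, and forming induced maps into tangent limits. The last operation is defined only when the relevant equations hold. We call these equations *side conditions*.

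## 3. Coordinate patches

In §§3–5, $k$ is $\mathbb Q$ or a polynomial ring over $\mathbb Z$, possibly $\mathbb Z$ itself. All tangent sets and morphisms are $k$-linear.

Let $\mathfrak m_A$ be the free abelian group on the nonzero monomials $m\neq1$ of $A$. For a set $I$ of *coordinates*, put
$$\mathbb A^I(A)=k^{(I)}\otimes\mathfrak m_A .$$
The *summands* of $a=\sum a_{i,m}e_im$ are those with $a_{i,m}\ne0$.

A **complex** on $I$ is a nonempty set $K$ of finite multisets in $I$, closed under submultisets. The **patch** $|K|\subset\mathbb A^I$ consists of the elements $a$ with the following property:

> whenever $(i_1,m_1),\dots,(i_r,m_r)$ index summands of $a$ and $m_1\cdots m_r\neq0$, the multiset $\{i_1,\dots,i_r\}$ lies in $K$.

A **cell** of $|K|$ is a cube $\sum_{y\in Y}e_{\sigma(y)}y$ whose multiset of coordinates lies in $K$. Write $K*K'=\{\sigma+\sigma':\sigma\in K,\ \sigma'\in K'\}$, using multiset sum.

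**Lemma 2.**

(a) *$|K|$ is a tangent subset of $\mathbb A^I$, closed under deleting summands.*

(b) *Addition maps $|K|\times|K'|$ into $|K*K'|$. It is an isomorphism if the coordinate sets are disjoint.*

(c) *$T^A|K|$ is a disjoint union of patches, one for each $b\in|K|(A)$. The cells of the patch at $b$ are the elements of $|K|(A\otimes W^{\otimes Y})$ of the form $b+\sum_{y\in Y}e_{i_y}m_yy$, where each $m_y$ is a monomial of $A$, possibly $1$.*

*Proof.* (a) Morphisms of $\mathcal W$ have coefficients in $\mathbb N$. So if $m_j'$ occurs in $f(m_j)$ and $\prod m_j'\neq0$, then $\prod m_j\ne0$. Hence $|K|$ is a subfunctor.

A nonzero product in $A\otimes W_n$ involves at most one variable of $W_n$, which gives the pullbacks. The substitution $x_1\mapsto xy$, $x_2\mapsto y$ is injective on monomials and preserves and reflects nonvanishing of products. This gives universality of the lift. Closure under scalars and deletion is clear.

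Part (b) is immediate. For (c), use the pairs $(i,m)$ as coordinates, with the complex determined by the stated cells. An element $b+\sum a_{i,m,n}e_imn$ lies in $|K|(A\otimes B)$ exactly when every family of its new summands with $\prod n\ne0$ determines such a cell. ∎

We will show that patches are freely generated by their cells. The combinatorial step is the following.

**Lemma 3.** *Let $(X_j)_{j\in J}$ be finitely many nonempty subsets of $X$. For $P\subset J$ put $P_x=\{j\in P:x\in X_j\}$, and call $P$ disjoint if $|P_x|\le1$ for all $x$. Suppose cubes $\eta_P\in G_X$ are given for disjoint $P$, with*
$$\partial_x\eta_P=\eta_{P\setminus P_x}.\tag{F}$$
*They extend uniquely to all $P\subset J$ so that, for all $x$, (F) holds and*
$$\eta_P=\sum\nolimits^{x}_{j\in P_x}\eta_{(P\setminus P_x)\cup\{j\}}.\tag{S}$$
*Here $\sum^x$ is the sum for $+_x$.*

*Proof.* We use induction on $|P|$. For disjoint $P$, (S) follows from (F). Otherwise choose $x$ with $|P_x|\ge2$ and define $\eta_P$ by (S), as we must. Then (F) and (S) hold for $x$.

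Let $y\neq x$. Split $P=Q\sqcup U\sqcup V\sqcup C$ according as $X_j$ contains neither variable, only $x$, only $y$, or both. Write unions by juxtaposition, and read empty sums as the appropriate zeros. Put
$$d=\sum\nolimits^x_{u\in U}\sum\nolimits^y_{v\in V}\eta_{Quv},\qquad \nu=\sum_{c\in C}\eta_{Qc}.$$
By (1), the sum $\nu$ may be taken in either direction. We have $\partial_xd=\eta_{QV}$ and $\partial_yd=\eta_{QU}$.

Expand the definition of $\eta_P$ using (S) for $y$ on proper subsets of $P$. Interchange and (1) give
$$\eta_P=d+_x(\eta_{QV}+_y\nu)=d+_y(\eta_{QU}+_x\nu).$$
Now use interchange again, and (S) for $x$, which is known on all subsets of $P$. This gives
$$\eta_P=\sum\nolimits^y_{v\in V}\eta_{QUv}\ +_y\ \sum\nolimits^y_{c\in C}\eta_{QUc}.$$
This is (S) for $y$. Also $\partial_y\eta_P=\partial_yd=\eta_{QU}$, which is (F). ∎

**Proposition 4.** *Every assignment of cubes of $G$ to the cells of $|K|$ that is compatible with faces and with renaming variables extends uniquely to a morphism $\Phi\colon|K|\to G$.*

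*Proof.* A *presentation* of $a\in|K|_X$ is an expression
$$a=\sum_{j\in J}\lambda_je_{i_j}x^{X_j}$$
in which $\{i_j\}_{j\in P}\in K$ for every disjoint $P$. For such $P$, take the cube assigned to $\sum_{j\in P}e_{i_j}y_j$, multiply it by $\lambda_j$ in direction $y_j$, and substitute $y_j\mapsto x^{X_j}$. Call the result $\eta_P$. These cubes satisfy (F). Extend them by Lemma 3 and put $\Phi(a)=\eta_J$.

For any extension of the given assignment, the images of the partial sums of the presentation satisfy (F) and (S) and have these initial values. This proves uniqueness.

*Independence of the presentation.* Every presentation reduces to the standard one by two moves.

The first move merges two indices with the same $(i_j,X_j)$, adding their coefficients. Let $g\colon J\to J'$ be the merging map. The system $P'\mapsto\eta_{g^{-1}P'}$ satisfies (F) and (S). It has the correct values on disjoint $P'$, because $y_j\mapsto x^{X_j}$ carries $+_{y_j}$ to $+_x$ for each $x\in X_j$. By Lemma 3 it is the system of the merged presentation.

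The second move deletes an index $j$ with $\lambda_j=0$. If $\eta'$ is the system after deletion, then $P\mapsto\eta'_{P\setminus j}$ satisfies (F) and (S) and has the initial values of $\eta$. So it equals $\eta$.

*Naturality.* Renaming variables, adding an unused variable, applying $\lambda\cdot_x$, and substituting $x\mapsto xy$ all preserve (F) and (S), and transform the initial values correctly. So $\Phi$ commutes with them. It commutes with faces by (F).

Given $a_0+xa_1$ and $a_0+xa_2$ in $|K|_X$, listing the summands of $a_0$, $xa_1$ and $xa_2$ gives a presentation of their sum. Then (S) shows that $\Phi$ preserves $+_x$.

Values of a tangent set on general $A$ are iterated pullbacks of sets of cubes, so $\Phi$ extends to them. It is natural by Leung's generation theorem. ∎

We record two consequences.

**Power series.** Let $V$ be a $k$-module. A morphism $|K|\to V\otimes(-)$ is the same as a family of coefficients $c_\sigma\in V$, for $\sigma\in K$. The cell given by $\sigma\colon Y\to I$ goes to $\sum_{Y'\subset Y}c_{\sigma|Y'}\,y^{Y'}$. For free $V$ the morphism is therefore
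$$a\longmapsto\sum_\sigma c_\sigma\,a^\sigma/\sigma!.\tag{2}$$
The expressions $a^\sigma/\sigma!$ are integral because monomials square to zero.

**Generic elements.** Let $L_A$ be the complex of nonzero monomials of $A$, with the variables as coordinates. Put $g_A=\sum_xe_xx\in|L_A|(A)$. Any $\zeta\in G(A)$ restricts to compatible cubes, which determine it. So $\zeta$ is the image of $g_A$ under a morphism $|L_A|\to G$. Applying this to $G^{|L|}$, every morphism $|L|\to T^AG$ has the form
$$\zeta'(-,g_A)\quad\text{for some }\zeta'\colon|L|\times|L_A|\to G.\tag{3}$$

## 4. The chart theorem

Let $\pi\colon|K|\to G$ be a morphism. A *lift* of a field $\theta\colon|L'|\times T^AG\to TG$ is a field $\tilde\theta\colon|L'|\times T^A|K|\to T|K|$ with
$$T\pi\circ\tilde\theta=\theta\circ(1\times T^A\pi).$$

**Theorem 5.** *Let $\xi\colon|L|\to G$ be a morphism.*

(a) *If $G$ is alternating, $\xi$ factors through a morphism $\pi\colon|K|\to G$ along which every field has a lift.*

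(b) *If no multiset in $L$ has a repeated entry, the same holds without alternation, for all fields vanishing on $|L'|$ times the zero section.*

(c) *In either case, given $q\colon G\to G'$, the coordinates can be divided into vertical and basic ones as follows. If $\mathrm{pr}$ deletes the vertical coordinates, then $q\pi=q\pi\,\mathrm{pr}$. If $\theta$ is as above and $Tq\circ\theta=0$, the $\epsilon$-part of $\tilde\theta$ involves only vertical coordinates.*

*Proof.* **Step 1: coordinates.** For a subcomplex $S\subset L$ put
$$H_S=G^{(G^{|S|})},$$
with base point $\mathrm{ev}_0$, evaluation at the origin. An inclusion $S\subset S'$ induces a morphism $H_S\to H_{S'}$.

A coordinate is a pair $i=(S_i,\omega_i)$, where $S_i\subset L$ is a subcomplex, called the *colour* of $i$, and $\omega_i$ is a vector of $H_{S_i}$ at its base point. Thus $\omega_i$ is a morphism $G^{|S_i|}\to TG$ with $p\,\omega_i=\mathrm{ev}_0$. Totally order the coordinates. Define
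$$K_S=\bigl\{\{i_1,\dots,i_r\}:S_{i_1}*\dots*S_{i_r}\subset S\bigr\},\qquad K=K_L .$$

**Step 2: the chart.** Let $i_1\le\dots\le i_r$ form a multiset in $K_S$. Restrict along addition, then apply $\omega_{i_1},\dots,\omega_{i_r}$ in turn, each to its own argument:
$$G^{|S|}\to G^{|S_{i_1}|\times\dots\times|S_{i_r}|}\to T\bigl(G^{|S_{i_2}|\times\dots\times|S_{i_r}|}\bigr)\to\dots\to T^rG .$$
This is an $r$-cube of $H_S$. Since $p\,\omega_i=\mathrm{ev}_0$, its $s$-th face is the cube obtained by omitting $i_s$.

If $i_s=i_{s+1}$, the two corresponding faces agree. By alternation the cube is invariant under exchanging these two variables. So we have an assignment on cells that is compatible with faces and renaming. Proposition 4 gives morphisms
$$\Phi_S\colon|K_S|\to H_S.$$
They are compatible with inclusions of subcomplexes, by uniqueness. Moreover, $\Phi_S$ sends the vector $e_{(S,\omega)}$ to $\omega$. Put $\pi=\mathrm{ev}_\xi\circ\Phi_L$.

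By Lemma 1 we obtain the following *correction principle*.

> Let $X\neq\emptyset$, $a\in|K_S|_X$ and $h\in(H_S)_X$. If $h$ and $\Phi_S(a)$ have the same faces, there is a unique $\omega$ with $\Phi_S(a+e_{(S,\omega)}x^X)=h$.

**Step 3: factoring $\xi$.** Let $\tau_S\colon|S|\to H_S$ be the transpose of evaluation. For $\sigma\in L$, let $\langle\sigma\rangle$ be the complex of its submultisets.

By induction on nonempty $\sigma$, we choose a basis vector $c_\sigma$ of colour $\langle\sigma\rangle$ such that
$$\Phi_{\langle\sigma\rangle}\Bigl(\sum_{\emptyset\ne Y'\subset Y}c_{\sigma|Y'}\,y^{Y'}\Bigr)=\tau_{\langle\sigma\rangle}\Bigl(\sum_{y\in Y}e_{\sigma(y)}y\Bigr).$$
The argument on the left lies in $|K_{\langle\sigma\rangle}|$, because $\langle\sigma|Y_1\rangle*\dots*\langle\sigma|Y_r\rangle\subset\langle\sigma\rangle$ for disjoint $Y_j$. Without its top summand, its image has the correct faces by induction. The correction principle supplies $c_\sigma$.

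Proposition 4 now gives $\iota\colon|L|\to|K|$ with $\Phi_L\iota=\tau_L$. Hence $\pi\iota=\xi$.

**Step 4: lifting a field.** The field $\theta$ acts pointwise on every $H_S$, compatibly with inclusions. By Lemma 2, $|L'|\times T^A|K|$ is a disjoint union of patches. A cell with variables $Y=Y_0\sqcup Y_1$ is a pair $(l,a)$, where $l$ is a $Y_0$-cell of $|L'|$ and
$$a=b+\sum_{y\in Y_1}e_{i_y}m_yy.$$
The projection of $a$ to $|K|$ is $\bar a=\sum_{m_y=1}e_{i_y}y$.

Let $S(a)$ be the least subcomplex $S$ such that $a$ lies in $|K_S|$. It is the union of the complexes $S_{i_1}*\dots*S_{i_r}$ over all families of summands of $a$ whose monomials have nonzero product.

By induction on $|Y|$ we choose a basis vector $c(l,a)$ of colour $S(a)$, depending only on the cell up to renaming. We require that
$$\tilde\theta(l,a):=\bar a+\epsilon\sum_{Y'\subset Y}c\bigl((l,a)|_{Y'}\bigr)\,y^{Y'}\tag{4}$$
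satisfy
$$\Phi_{S(a)}\tilde\theta(l,a)=\theta\bigl(l,\Phi_{S(a)}a\bigr).\tag{5}$$

We first check that (4) lies in $|K_{S(a)}|$. A family of its summands with nonzero product contains at most one summand involving $\epsilon$. If there is none, it is a family of summands of $a$. Otherwise let that summand be indexed by $Y'$. The others are $e_{i_y}y$ with $m_y=1$ and $y\notin Y'$. They can be appended to any family of summands of $a|_{Y'}$ with nonzero product, and the product remains nonzero. So the $*$-product of $S(a|_{Y'})$ with their colours lies in $S(a)$, as required.

Now omit the summand $Y'=Y$ from (4). The two sides of (5) then have the same $\epsilon$-face, because $\theta$ is a field. They have the same $y$-faces by induction. The correction principle supplies $c(l,a)$.

By Proposition 4, formula (4) defines a field $\tilde\theta$. Mapping (5) to $H_L$ and evaluating at $\xi$ shows that it lifts $\theta$. This proves (a).

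**Step 5: part (b).** Discard the coordinates of trivial colour $\{\emptyset\}$. A nontrivial $S$ never satisfies $S*S\subset L$. So no multiset in $K$ has a repeated entry, and Step 2 does not need alternation.

Step 3 uses only nontrivial colours. In Step 4, $S(a)$ is trivial only for $a=0$. There $\theta$ vanishes, and we take $c(l,0)=0$.

**Step 6: part (c).** Call $(S,\omega)$ vertical if $Tq\circ\omega=0$, and basic otherwise. Choose the order so that the vertical coordinates come last. We also write $q$ for postcomposition with $q$ on $H_S$.

If the last coordinate in Step 2 is vertical, the cube and its last face have the same image under $q$. Repeating this gives $q\Phi_S=q\Phi_S\,\mathrm{pr}$ on cells, and hence everywhere.

Suppose that $Tq\circ\theta=0$ and that the lower coefficients in (4) are vertical. The two cubes compared in Step 4 then both have image $q\Phi_{S(a)}\bar a$ under $q$. By naturality and injectivity in Lemma 1, the correcting vector is vertical. ∎

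## 5. Proof of Theorem A

The implications (3)⇒(2)⇒(1) are clear. Assume (1) for an equation $s=t\colon P\to Q$. Fix an interpretation in $\mathbb X$, where either $\mathbb X$ is alternating or the proviso of the theorem holds.

It suffices to prove $s=t$ assuming that both terms are defined in $\mathbb X$. Indeed, their side conditions satisfy (1) and involve fewer induced maps into tangent limits. Definedness then follows by induction.

### Step 1: removing linearity declarations

Let $\theta$ be a field and $x$ a variable of $A$. Substitute $x\mapsto xz$ in the argument and apply $\theta$. The result is a square in $z,\epsilon$ whose face $\epsilon=0$ does not depend on $z$. It is therefore uniquely of the form $\beta(\epsilon)+_\epsilon\alpha(z\epsilon)$. Define $\operatorname{lin}_x\theta=\alpha$. For a function into a linear sort, take the coefficient of $z$ instead.

This is a term, defined in every interpretation. It equals $\theta$ when $\theta$ is linear in $x$. On $\mathbb R^d$ it extracts the part of degree one in the components whose monomial contains $x$. So on $\mathbb R^d$ these operations commute and produce linear symbols. Applied in all variables, they preserve skew-symmetry.

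Replace each field, function and form by its linearization in the declared variables. This does not change $s$ or $t$ in $\mathbb X$, and the new equation satisfies (1) without the linearity declarations. We may thus ignore those declarations, except for connections. Forms are still required to be skew.

### Step 2: a cover by patches

Put $G_M=\underline{\mathbb X}(P,M)$ for each sort $M$. This is an interpretation $G$ in tangent sets, and $a=\mathrm{id}_P$ is a point of the type $P$ in it. We must prove $s(a)=t(a)$.

Take $k=\mathbb Z$ if there are no scalars. Otherwise let $k$ be the polynomial ring over $\mathbb Z$ on the set $R_0$, acting through the surjection $k\to R_0$.

We construct disjoint unions of patches $\tilde G_M$, morphisms $\pi\colon\tilde G_M\to G_M$, lifts of all symbols, and a lift $\tilde a$ of $a$. By Lemma 2, every type in $\tilde G$ will be a disjoint union of patches.

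*Linear sorts.* Put $\tilde G_V=k^{(V_0)}\otimes(-)$, except that $\tilde G_R=k\otimes(-)$. A morphism from a patch to $G_V$ is a family of coefficients in $V_0$. We lift it by applying a fixed set-theoretic section to the coefficients.

If $V_0$ has no 2-torsion, choose the section to be odd. Permuting the variables of $T^n$ permutes cells, so forms then have skew lifts.

Scalar multiplication lifts to $(r,\bar a+\epsilon v)\mapsto\bar a+\epsilon rv$. Indeed, in both $G$ and $\tilde G$ it is built from constant scalars, substitutions $\epsilon\mapsto m\epsilon$, and sums.

*Ordinary sorts.* Given a morphism $|L|\to T^AG_M$, write it as in (3) and apply Theorem 5 to $\zeta'$. Use part (c) if $M$ carries Ehresmann symbols. Adjoining the resulting patch to $\tilde G_M$ provides a lift $|L|\to T^A\tilde G_M$.

Do this first for the factors of $a$. Next do it for each function symbol, each patch of its domain constructed so far, and each ordinary factor of its target. Repeat for the new patches, and take the union over countably many rounds. Then $a$ and all functions have lifts. All fields lift, patch by patch, by Theorem 5.

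Under the proviso of the theorem, only the first round creates patches. Its complexes $L_A$ have no repeated entries, so Theorem 5(b) applies.

### Step 3: connections

Lift a connection as a field, and linearize the lift in all its variables. The result is still a lift, because linearization commutes with $\pi$. By (2), on each patch it has the form
$$\begin{aligned}
\bar a+ux+vy+wxy&\longmapsto\bar a+\epsilon\bigl(J(\bar a)w+\Gamma(\bar a)(u,v)\bigr)&&\text{(Koszul)},\\
\bar a+x(v+w)&\longmapsto\bar a+\epsilon\bigl(J(\bar a)w+\Gamma(\bar a)v\bigr)&&\text{(Ehresmann)}.
\end{aligned}$$
Here $J$ and $\Gamma$ are power series in $\bar a$ whose coefficients are linear or bilinear maps. In the second line, $v$ is basic, $w$ is vertical, and $\Gamma$ has vertical values.

Delete $u$ and $v$ from the argument. We see that $\bar a+\epsilon J(\bar a)w$ and $\bar a+\epsilon w$ both lie in $T|K|$. They have the same image under $T\pi$. In the first case this is the axiom $\nabla\ell=\mathrm{id}$. In the second it holds because $q\pi=q\pi\,\mathrm{pr}$ and $\phi$ fixes vertical vectors.

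Subtracting the first of these vectors and adding the second, we obtain a lift with $J$ replaced by the identity. These are the classical coordinate formulas for connections, with Christoffel symbols $\Gamma$.

### Step 4: comparison with $\mathbb R^d$

Compute $s(\tilde a)$ and $t(\tilde a)$ recursively in $\tilde G$. A subterm $T^Ar$ at stage $B\in\mathcal W$ is computed as $r$ at stage $B\otimes A$. Check each side condition only on the elements at hand, and stop if one fails.

This computation involves finitely many elements, and hence finitely many patches, coordinates and coefficients. Choose a ring homomorphism $\rho\colon k\to\mathbb Z$ that is injective on those coefficients together with $0$.

Interpret each ordinary sort by $\mathbb R^d$ with $d$ large. Embed the relevant coordinates of each relevant patch as coordinates of $\mathbb R^d$, apply $\rho$ to coefficients, and translate the patches to distinct rational points. For a sort with Ehresmann symbols, send basic and vertical coordinates to the two factors of a fixed splitting of $\mathbb R^d$. Treat linear sorts in the same way without translation, interpreting $R$ by $\mathbb R$. These maps respect all structural operations, and they are injective on the elements that occur and on their base points.

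Each symbol is used on finitely many patches of its domain, and on each it is a series (2). Apply $\rho$, discard the unused coordinates, and truncate beyond the nilpotency orders of the stages that occur. The resulting jet takes the required values on all arguments that occur.

We have prescribed finitely many rational jets at distinct rational points. Hermite interpolation realizes them by a rational polynomial map. For a field we interpolate only the $\epsilon$-part, and for a connection only $\Gamma$. For a form we first close the set of base points under permutations, then interpolate and skew-symmetrize. This leaves the prescribed jets unchanged.

The result is an interpretation as in (1) that reproduces the computation step by step. So no side condition fails, and $s(\tilde a)=t(\tilde a)$. Applying $\pi$ gives $s(a)=t(a)$, that is, $s=t$.

### Step 5: decidability

The interpretations in (3) are the models of a recursively axiomatized first-order theory, so the valid equations are recursively enumerable. By (1), so are the invalid ones. ∎

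## 6. An application to Ehresmann connections

The Ricci and Bianchi identities and the Cartan formulas are instances of Theorem A. We work out the calculus left aside in [CL], using the synthetic form of the bracket (see [N]).

For a field $\omega\colon T^nM\to TM$, let $\omega_X$ denote its application to an ordered block $X$ of $n$ variables of a cube. For a second field $\theta$ and a cube $\xi$ on $X\sqcup Y$, define $\lfloor\omega,\theta\rfloor$ by
$$\theta_Y\omega_X\xi=\omega_X\theta_Y\xi\dotplus\lfloor\omega,\theta\rfloor(\xi).$$
For skew multilinear fields, the Frölicher–Nijenhuis bracket $[\omega,\theta]$ is the signed sum of $\lfloor\omega,\theta\rfloor$ over shuffles.

**Corollary 6.** *In every tangent category, this bracket satisfies the graded Jacobi identity in positive degrees. For an Ehresmann connection form $\phi$ with $\psi=1-\phi$, the curvature*
$$\mathcal R=\lfloor\phi,\phi\rfloor\colon T^2E\to TE$$
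*is bilinear and skew, and satisfies $\phi\mathcal R=\mathcal R=\mathcal R\psi_x=\mathcal R\psi_y$. The Bianchi identity $[\phi,\mathcal R]=0$ holds as an equation between morphisms $T^3E\to TE$.*

*Proof.* By Theorem A we may work on $\mathbb R^d$. Write $\omega_X\xi=\xi|_{X=0}+\epsilon\,\omega_X^\flat(\xi)$. Then $\hat\omega_X(\xi)=x^X\omega^\flat_X(\xi)$ is a vector field on any space of cubes whose variables include $X$. The chain rule gives
$$[\hat\omega_X,\hat\theta_Y]=\widehat{\lfloor\omega,\theta\rfloor}_{X\sqcup Y}.$$
So $\lfloor-,-\rfloor$ satisfies the Jacobi identity when each field keeps its own block. This identity transfers. Summing it over shuffles gives the graded Jacobi identity, and taking all three fields equal to $\phi$ gives $[\phi,\mathcal R]=0$.

In coordinates, $\mathcal R$ is the Nijenhuis tensor of $\phi$ evaluated on the sides of the square. This is the classical curvature $\phi[\psi\mathsf X,\psi\mathsf Y]$ [KMS, §§8–9], which gives the remaining identities. ∎

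Unlike the Bianchi identity of [CL], this one does not depend on $E$ having enough global vector fields. It also involves no division by 2 or 3.

## 7. Proof of Theorem B

The example imitates the formal group of a quasi-Lie ring, in which the bracket is antisymmetric but not alternating.

For $A\in\mathcal W$, let $G(A)$ be the group with generators $g_m,h_m$, indexed by the nonzero monomials $m\ne1$. The $h_m$ are central of order 2, and
$$g_mg_n=g_ng_mh_{mn},\qquad h_0=1 .$$
There is an exact sequence
$$1\to\mathbb F_2\otimes\mathfrak m_A\to G(A)\to\mathfrak m_A\to1 .$$
Indeed, after ordering the monomials, $G(A)$ is the central extension given by the bilinear cocycle $(a,b)\mapsto\sum_{m>n}a_mb_n\,mn$.

For $f\colon A\to B$ with $f(m)=\sum_nf_{nm}n$, put
$$g_m\mapsto\prod_ng_n^{f_{nm}},\qquad h_m\mapsto\prod_nh_n^{f_{nm}}.$$
The factors in the first product commute, because $f(m)^2=0$ over $\mathbb N$. The relations are preserved because $f$ is multiplicative. So $G$ is a functor, and the exact sequence is natural.

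Both outer functors preserve tangent limits, so $G$ does too, by left exactness of limits and the five lemma. By the Eckmann–Hilton argument, fibrewise addition is $\xi+_\epsilon\eta=\xi(\partial_\epsilon\xi)^{-1}\eta$. Hence $G$ has negatives and is a tangent set.

Define $\mathsf X(\gamma)=\gamma g_\epsilon$. At the identity, $T\mathsf X\circ\mathsf X$ and its flip are $g_xg_y$ and $g_yg_x$. They differ by $h_{xy}\ne1$. Thus $[\mathsf X,\mathsf X]\neq0$. ∎

## 8. Proof of Theorem C

Take $k=\mathbb Q$, and let $G=\underline{\mathbb X}(N,M)$. It is alternating, because it has no 2-torsion.

**Step 1: boundaries can be filled.** We claim that every compatible family of faces $(\beta_x)_{x\in X}$, with $X\neq\emptyset$, is the boundary of a cube. For $|X|=1$ take a zero vector.

Otherwise write $X=\{x,y\}\sqcup Z$. The section of $T^2M\to T_2M$ gives a cube $\xi$ with faces $\beta_x$ and $\beta_y$. For $z\in Z$, apply Lemma 1 in the variables $x,y$, with the others as parameters. We get $\beta_z=\partial_z\xi\dotplus w_z$ for a unique cube $w_z$ on $(Z\setminus z)\cup\{\epsilon\}$.

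By uniqueness, the $w_z$ together with $\partial_x\partial_y\xi$ form a compatible boundary on $Z\cup\{\epsilon\}$. By induction it has a filler $w$. Then $\xi\dotplus w$ is the required cube.

**Step 2: $G$ is a disjoint union of spaces $\mathbb A^I$.** Fix a point of $G$ and a $\mathbb Q$-basis $I$ of the vectors there. Send the one-variable cells of $\mathbb A^I$ to this basis. Choose the images of larger cells inductively by Step 1, making one choice for each multiset. Alternation makes each choice invariant under exchanging equal coordinates.

Proposition 4 gives a morphism from $\mathbb A^I$ to the part of $G$ over the chosen point, and it is bijective on vectors. By induction it is bijective on boundaries of cubes of each dimension. Boundaries can be filled on both sides, so Lemma 1 shows that it is bijective on cubes. Hence it is an isomorphism.

**Step 3: extension to all Weil algebras.** Let $\mathcal F$ be the category of functors on Weil $\mathbb Q$-algebras of the form $A\mapsto\bigsqcup_\alpha V_\alpha\otimes\mathfrak m_A$. Here the $V_\alpha$ are $\mathbb Q$-vector spaces and $\mathfrak m_A$ is the maximal ideal. This category is closed under finite products and under $F\mapsto F(-\otimes B)$.

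By the Yoneda lemma applied to truncated polynomial algebras, its morphisms are componentwise formal power series. By (2), restriction from $\mathcal F$ to tangent sets is therefore full and faithful.

Garner [G, §4] shows that the functors $\underline{\mathbb X}(N,M)$ make $\mathbb X$ an enriched category, with respect to the Cartesian product, in which the $T^BM$ are powers. By Step 2 each of them extends to an object $\tilde{\mathbb X}(N,M)$ of $\mathcal F$. By full faithfulness, composition and identities extend uniquely. So do the natural isomorphisms
$$\tilde{\mathbb X}(N,T^BM)(A)\cong\tilde{\mathbb X}(N,M)(A\otimes B),\qquad B\in\mathcal W,\tag{6}$$
together with their coherence equations.

**Step 4: the topos.** Let $\mathcal C$ have as objects the pairs $(N,A)$, with $N\in\mathbb X$ and $A$ a Weil $\mathbb Q$-algebra. Put
$$\mathcal C\bigl((N,A),(N',A')\bigr)=\tilde{\mathbb X}(N,N')(A)\times\operatorname{Hom}(A',A).$$
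The composite of $(f,u)$ followed by $(f',u')$ is $(u_*f'\circ f,\ uu')$.

In presheaves on $\mathcal C$, let $R(N,A)=A$. Then $(\operatorname{Spec}B)(N,A)=\operatorname{Hom}(B,A)$. The product of $\operatorname{Spec}B$ with the representable at $(N,A)$ is represented by $(N,A\otimes B)$. Hence
$$Y^{\operatorname{Spec}B}(N,A)=Y(N,A\otimes B)$$
for every presheaf $Y$. Taking $Y=R$ gives the Kock–Lawvere axiom.

Send $M$ to the representable at $(M,\mathbb Q)$, which is $(N,A)\mapsto\tilde{\mathbb X}(N,M)(A)$. This functor is full and faithful by the Yoneda lemma. It is a tangent functor by (6).

A finite cone that $R^{\operatorname{Spec}(-)}$ sends to a limit is a limit of $\mathbb Q$-algebras. Its diagram is connected, because its vertex is local. The functors $B\mapsto\bigsqcup_\alpha V_\alpha\otimes\mathfrak m_{A\otimes B}$ preserve such limits. So the image of every $M$ is microlinear. ∎

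## 9. Proof of Theorem D

We find a law that holds in all microlinear objects and fails in one rational tangent set. The construction is a partial version of Mumford's biextensions. For a related failure of partial bilinear maps to extend, see [GM].

### A Desargues configuration

In $\mathbb Z^3$, let $p_1,p_2,p_3$ be the standard basis, $p_4=-(1,1,1)$ and $p_5=0$. With $\mu=(1,1,1,1,-4)$ we have $\sum\mu_i=0$ and $\sum\mu_ip_i=0$. No four of the points are coplanar.

For an edge $e=\{i<j\}$ and a triangle $t=\{i<j<l\}$, put
$$u_e=p_j-p_i,\qquad v_t=(p_j-p_i)\times(p_l-p_i).$$
Then $u_e\cdot v_t=0$ when $e\subset t$. For $e\subset t$ let $\lambda_{et}=[t:e]\prod_{i\in t}\mu_i$, where $[t:e]$ is the simplicial incidence sign. We have
$$\sum_{e\subset t}\lambda_{et}u_e=0\quad\text{for each }t,\qquad\sum_{t\supset e}\lambda_{et}v_t=0\quad\text{for each }e.\tag{7}$$
The first relation says that a triangle closes up. For $e=\{i<j\}$, the second sum equals $\mu_i\mu_j\,(p_j-p_i)\times\sum_l\mu_l(p_l-p_i)$, which is zero.

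A *configuration* in a tangent set consists of vectors $u_e,v_t$ at one point satisfying (7), together with squares $\xi_{et}$ with sides $u_e(x)$ and $v_t(y)$, for $e\subset t$. By (7) and Lemma 1, there are unique vectors $\rho_e,\kappa_t$ with
$$\sum\nolimits^y_{t\supset e}\lambda_{et}\cdot_y\xi_{et}=u_e(x)\dotplus\rho_e,\qquad
\sum\nolimits^x_{e\subset t}\lambda_{et}\cdot_x\xi_{et}=v_t(y)\dotplus\kappa_t .$$
The *defect* of the configuration is $\Omega=\sum_e\rho_e-\sum_t\kappa_t$. Morphisms preserve it.

In $\mathbb A^I$ the defect vanishes. Both sums equal $\sum\lambda_{et}w_{et}$, where $w_{et}$ is the coefficient of $xy$ in $\xi_{et}$.

### A tangent set with nonzero defect

Define $\gamma\colon\mathbb Q^3\times\mathbb Q^3\to\mathbb Q$ by $\gamma(\alpha u_{12},\beta v_{123})=\alpha\beta$, and $\gamma=0$ on all other pairs. It is homogeneous of degree one in each argument. By general position, $\gamma(u_e,v_t)=0$ for every incident pair other than $(12,123)$.

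For a finite family $\mathbf u=(u_s)$ in $\mathbb Q^3$, put
$$\delta(\mathbf u;v)=\gamma\Bigl(\sum_su_s,v\Bigr)-\sum_s\gamma(u_s,v).$$
*The function $\delta(\mathbf u;-)$ is linear on $\mathbf u^\perp$.* If the $u_s$ span at most a line, it is zero. Otherwise $\dim\mathbf u^\perp\le1$, and homogeneity gives linearity.

Let $F(A)$ be the set of triples
$$(u,v,z)\in(\mathbb Q^3\oplus\mathbb Q^3\oplus\mathbb Q)\otimes\mathfrak m_A$$
such that $u_m\cdot v_n=0$ whenever $mn\neq0$. For $f\colon A\to B$ define
$$F(f)(u,v,z)=\bigl(fu,\ fv,\ fz+\Delta_f(u,v)\bigr),$$
$$\Delta_f(u,v)=\sum_{m'n'\ne0}\delta\bigl((f_{m'm}u_m)_m;\ (fv)_{n'}\bigr)\,m'n'.$$
If $m'n'\ne0$ and $f_{m'm}f_{n'n}\neq0$, then $mn\neq0$. So the image lies in $F(B)$, and each $\delta$ above is evaluated on the orthogonal complement of its family.

*Functoriality.* Clearly $\Delta_{\mathrm{id}}=0$. Let $g\colon B\to C$, and put $u'=fu$, $u''=gfu$, $v''=gfv$. Expand $g(m'n')=g(m')g(n')$ and use the linearity of $\delta$. The contribution to $g\Delta_f(u,v)$ of an ordered pair $(m'',n'')$ with nonzero product is
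$$\sum_{m'}g_{m''m'}\,\gamma(u'_{m'},v''_{n''})-\sum_m(gf)_{m''m}\,\gamma(u_m,v''_{n''}).$$
Its contribution to $\Delta_g(fu,fv)$ is
$$\gamma(u''_{m''},v''_{n''})-\sum_{m'}g_{m''m'}\,\gamma(u'_{m'},v''_{n''}).$$
These add up to its contribution to $\Delta_{gf}(u,v)$. So $F$ is a functor.

*Tangent structure.* We have $\Delta_f=0$ whenever each monomial of $B$ occurs in the image of at most one monomial of $A$. This covers all maps in the tangent limit diagrams. The argument of Lemma 2(a) then shows that $F$ preserves these limits.

Fibrewise addition is ordinary addition, with a correction to $z$ that depends only on the $u$- and $v$-components. So negatives exist. The substitution $\epsilon\mapsto n\epsilon$ has no correction, so it acts bijectively for $n\geq1$. Thus $F$ is a rational tangent set.

*The defect.* The squares $\xi_{et}=(u_ex,\ v_ty,\ 0)$ form a configuration in $F$. Their sums in direction $y$ have no correction, so $\rho_e=0$. Their sums in direction $x$ give
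$$\kappa_t=\Bigl(0,0,-\sum_{e\subset t}\lambda_{et}\gamma(u_e,v_t)\Bigr).$$
Hence $\Omega=(0,0,1)\ne0$.

### Microlinear objects kill the defect

Let $\mathbb X$ be the full subcategory of tangent sets on the finite products of the $T^AF$. It is a small Cartesian rational tangent category, and $\mathbb X(1,T^AF)=F(A)$. Let $\Psi$ be a tangent functor from $\mathbb X$ into the microlinear objects of a model of SDG.

For a Weil algebra $A$ that is finite and free over $\mathbb Z$, put
$$\mathcal M(A)=\operatorname{Hom}\bigl(\Psi1,(\Psi F)^{\operatorname{Spec}A}\bigr).$$
A pullback of such algebras along a surjection remains a pullback after tensoring with $R$. So $\mathcal M$ preserves these pullbacks, by microlinearity. The functor $\Psi$ induces a morphism of tangent sets $h\colon F\to\mathcal M(\mathbb Z\otimes-)$.

Let $A_0=\mathbb Z\otimes W_6$. The images under $h$ of the six basis vectors of $\mathbb Q^3\oplus\mathbb Q^3$ define an element $\alpha_0\in\mathcal M(A_0)$. For each $e\subset t$, the integer coordinates of $u_e$ and $v_t$ define a homomorphism
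$$A_0\to\mathbb Z[x,y]/(x,y)^2.$$
It carries $\alpha_0$ to the pair of sides of $h\xi_{et}$, because $h$ is additive on vectors.

Pull back the surjection $\mathbb Z[x,y]/(x^2,y^2)\to\mathbb Z[x,y]/(x,y)^2$ along each of these homomorphisms in turn. We obtain a Weil algebra $A$ over $A_0$, an element $\alpha\in\mathcal M(A)$, and homomorphisms
$$g_{et}\colon A\to\mathbb Z[x,y]/(x^2,y^2)\quad\text{with}\quad g_{et}(\alpha)=h\xi_{et}.$$

The $g_{et}$ form a configuration in the tangent set $Y=\operatorname{Hom}(A,\mathbb Z\otimes-)$, since their sides factor through $A_0$ and satisfy (7). A basis of the augmentation ideal of $A$ embeds $Y$ in some $\mathbb A^I$, so this configuration has defect zero.

The element $\alpha$ induces a morphism $Y\to\mathcal M(\mathbb Z\otimes-)$ that carries it to the configuration $(h\xi_{et})$. Therefore $h\Omega=0$. So $\Psi$ identifies the distinct morphisms $\Omega,0\colon1\to TF$, and is not faithful. ∎

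## References

[AB] L. Aintablian, C. Blohmann, *Cartan calculus in tangent categories*, arXiv:2607.11169.

[Be] W. Bertram, *Differential geometry, Lie groups and symmetric spaces over general base fields and rings*, Mem. Amer. Math. Soc. 192 (2008).

[Bl] C. Blohmann, *Cartan calculus of cubical forms in tangent categories*, arXiv:2609.05963.

[CC1] J. R. B. Cockett, G. S. H. Cruttwell, *Differential structure, tangent structure, and SDG*, Appl. Categ. Structures 22 (2014).

[CC2] J. R. B. Cockett, G. S. H. Cruttwell, *The Jacobi identity for tangent categories*, Cah. Topol. Géom. Différ. Catég. 56 (2015).

[CC3] J. R. B. Cockett, G. S. H. Cruttwell, *Connections in tangent categories*, Theory Appl. Categ. 32 (2017).

[CCL] J. R. B. Cockett, G. S. H. Cruttwell, J.-S. P. Lemay, *Differential equations in a tangent category I: Complete vector fields, flows, and exponentials*, arXiv:1911.12120.

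[CL] G. Cruttwell, M. Lanfranchi, *Ehresmann connections in tangent categories*, arXiv:2606.07037.

[G] R. Garner, *An embedding theorem for tangent categories*, Adv. Math. 323 (2018); arXiv:1704.08386.

[GM] W. T. Gowers, L. Milićević, *A note on extensions of multilinear maps defined on multilinear varieties*, Proc. Edinb. Math. Soc. 64 (2021).

[KL] A. Kock, R. Lavendhomme, *Strong infinitesimal linearity, with applications to strong difference and affine connections*, Cah. Topol. Géom. Différ. Catég. 25 (1984).

[KMS] I. Kolář, P. W. Michor, J. Slovák, *Natural Operations in Differential Geometry*, Springer, 1993.

[L] P. Leung, *Classifying tangent structures using Weil algebras*, Theory Appl. Categ. 32 (2017).

[MR] I. Moerdijk, G. E. Reyes, *Models for Smooth Infinitesimal Analysis*, Springer, 1991.

[N] H. Nishimura, *The Frölicher–Nijenhuis calculus in synthetic differential geometry*, arXiv:0810.5492.

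[P] G. D. Plotkin, *A complete equational axiomatisation of partial differentiation*, Electron. Notes Theor. Comput. Sci. 352 (2020).

[R] J. Rosický, *Abstract tangent functors*, Diagrammes 12 (1984).
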